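\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\per}{\operatorname{per}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{Factorial growth of the range of the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The permanent of an $n\times n$ matrix with $\pm1$ entries has absolute value at most $n!$ and is divisible by roughly $2^n$, so it takes at most about $n!/2^n$ different values. We prove that this bound is essentially attained: the number of values is $n!/2^{n+o(n)}$. The best previous lower bound, due to Hunter, Kwan and Sauermann, was exponential in $n$. Our lower bound holds for entries in any set with at least two elements. For even $n$, we also find an integer $q\le 2^{n+o(n)}$ such that every multiple of $q$ up to $n!/2^{o(n)}$ is the permanent of an $n\times n$ matrix with $\pm1$ entries.
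\end{abstract}

\maketitle

\section{Introduction}

The \emph{permanent} of an $n\times n$ matrix $A=(a_{ij})$ is
\[
\per(A)=\sum_{\pi\in S_n}\prod_{i=1}^n a_{i\pi(i)}.
\]
One of the first questions to ask about this function is how many values it takes when the entries are restricted to a given set $S$. Let $\Phi_S(n)$ denote the set of these values. We are mainly interested in \emph{sign matrices}, where $S=\{-1,1\}$. Their permanents have been studied at least since the work of Wang~\cite{Wan74} in the 1970s.

There are two basic restrictions on the permanent of a sign matrix. It has absolute value at most $n!$, and it is divisible by $2^{n-\lfloor\log_2(n+1)\rfloor}$, as shown by Kr\"auter and Seifter~\cite{KS83} (we recall the reason in Section~\ref{sec:linearisation}). Hence
\begin{equation}\label{eq:upper}
|\Phi_{\{-1,1\}}(n)|\le 2(n+1)\cdot\frac{n!}{2^n}+1.
\end{equation}
Lower bounds have been far from this. Kr\"auter~\cite{Kra93} found $n+1$ different values in 1993, and the first superpolynomial bound, $n^{\Omega(\log n/\log\log n)}$, was obtained only in 2025 by Ingram and Razborov~\cite{IR}.

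The question is closely tied to anticoncentration. If $A_n$ is a uniformly random sign matrix, then the number of values is at least the reciprocal of $\sup_x\mathbb P[\per(A_n)=x]$. Tao and Vu~\cite{TV09} gave a polynomial bound on such point probabilities. Hunter, Kwan and Sauermann~\cite{HKS} improved it to an exponential bound, and deduced that $|\Phi_{\{-1,1\}}(n)|\ge\exp(cn)$ for a constant $c>0$. Vu~\cite[Conjecture~6.12]{Vu20} has conjectured that $\mathbb P[\per(A_n)=0]$ is superexponentially small. For the same to hold at every point, the range must be superexponentially large, and to our knowledge even this was open.

Neither of the recent approaches can give more than $2^n$ values. Ingram and Razborov vary a single row of a fixed matrix. The theorem of Hunter, Kwan and Sauermann applies equally to random $0/1$ matrices, which have a zero row with probability at least $2^{-n}$. Here we go past $2^n$, and show that \eqref{eq:upper} is sharp up to a subexponential factor.

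\begin{theorem}\label{thm:signs}
The number of different permanents of $n\times n$ matrices with $\pm1$ entries is
\[
|\Phi_{\{-1,1\}}(n)|=\frac{n!}{2^{n+o(n)}}.
\]
\end{theorem}

We stress that we do not prove Vu's conjecture. The matrices behind Theorem~\ref{thm:signs} are explicit and highly structured, and they give no new bound on the point probabilities of $\per(A_n)$.

\subsection{General entry sets}

The exponential lower bound in \cite[Corollary~1.3]{HKS} holds for every set of at least two real numbers. (For $S=\{0,1\}$, an exponential bound goes back to Brualdi and Newman~\cite{BN65}; see also \cite{GT18}.) Our bound is also uniform in $S$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $S\subseteq\C$ with $|S|\ge2$ and every $n\ge2$,
\[
|\Phi_S(n)|\ge\frac{n!}{2^n}\cdot\exp\bigl(-Cn^{2/3}(\log n)^2\bigr).
\]
\end{theorem}

Theorem~\ref{thm:signs} follows from Theorem~\ref{thm:main} and \eqref{eq:upper}. Together, the two theorems say that $\{-1,1\}$ has the smallest range among all sets with at least two elements, up to a subexponential factor.

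\subsection{Prescribing the permanent}

Ingram and Razborov also raised the question of the structure of the range, and in particular of the progressions it contains. For even $n$, we show that a single arithmetic progression accounts for the whole of \eqref{eq:upper}, up to a quasipolynomial factor.

\begin{theorem}\label{thm:progression}
There is an absolute constant $C$ such that, for every sufficiently large even $n$, there is a positive integer $q\le2^n n^{C\log\log n}$ with
\[
\bigl\{v\in q\Z:\ |v|\le n!\cdot n^{-C\log n}\bigr\}\subseteq\Phi_{\{-1,1\}}(n).
\]
In particular, $|\Phi_{\{-1,1\}}(n)|=n!\,2^{-n}\exp(O((\log n)^2))$ for even $n$.
\end{theorem}

Some assumption on $n$ is needed here, since the permanent of a sign matrix is never zero when $n+1$ is a power of two~\cite{KS83}. The matrices in our proof all agree outside a set of $O(\log n)$ rows. This is optimal up to a constant factor, as each row has only $2^n$ possibilities.

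\subsection{Proof ideas}

Suppose for a moment that one row were allowed to have arbitrary integer entries between $-n$ and $n$. Take the other rows to be constant, except for the entries along a path. Then the differences between consecutive cofactors grow factorially, so they can serve as the place values of a number system, with the exceptional row supplying the digits. For sign matrices this gives about $n!/2^n$ values. (Expanding along a row and separating the resulting sums by size is also the starting point of \cite{IR}.)

We therefore want to simulate one row with large entries by $O(\log n)$ ordinary rows, one for each binary digit. When zero entries are available, gadgets for simulating weights are standard, going back to Valiant~\cite{Val79}. Without zeros, no gadget can be isolated from the rest of the matrix. The permanent then contains all products of entries from the digit rows, while we want to keep only the linear terms.

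We remove the unwanted terms by cancellation. We attach a long chain of small gadgets to the digit rows, and take the difference of two cofactors at one end of the chain. Each gadget has two strands, and its symmetry cancels every term except those in which it uses up one of the digit rows. The key point is that a single subtraction imposes all these constraints at once (Theorem~\ref{thm:chain}). The result is an expression that is exactly linear in the digits (Theorem~\ref{thm:linearisation}).

The use of straight and crossed strands is borrowed from the construction of Cai, F\"urer and Immerman~\cite{CFI92}. Another close precedent is the \emph{parity separation} of Curticapean~\cite{Cur}, which writes a signed count of perfect matchings as the difference of two unweighted counts. In our setting the gadgets must work when every vertex is allowed to be unmatched.

Finally, we need to pass from differences of permanents to permanents. Counting pairs of values, as is done for spanning trees in \cite{ABG}, would lose a square root. Instead, we build $k+1$ matrices such that $k$ differences between their permanents can be chosen independently, which costs only a power $k/(k+1)$. For Theorem~\ref{thm:progression}, we use the signs in the last row to perform the subtraction inside a single matrix.

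\subsection{Further directions}

Vu's conjecture remains the main open problem. An intermediate goal is to show that the Shannon entropy of $\per(A_n)$ is superlinear in $n$.

It would also be interesting to describe the smallest values exactly. Kr\"auter conjectured that the least positive element of $\Phi_{\{-1,1\}}(n)$ is $2^{n-\lfloor\log_2(n+1)\rfloor}$ (see \cite[Problem~3]{IR}), and Wanless~\cite{Wan05} verified this for $n\le20$. In Remark~\ref{rem:small} we obtain the value $2^{n-1}$ for every even $n\ge4$, which is within a factor $n/2$ of the conjecture. Each of our gadgets contributes an extra power of two, so closing this gap seems to need a further idea.

\subsection{Notation}

All graphs are finite, simple and bipartite, with a fixed partition of the vertices into \emph{rows} and \emph{columns}. Automorphisms are required to preserve this partition. We write $u\sim v$ if $u$ and $v$ are adjacent, and $G-X$ for the graph obtained by deleting a vertex or set of vertices $X$. All constants implicit in asymptotic notation are absolute.

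\section{A linearisation theorem}\label{sec:linearisation}

Let $a,b\in S$ be distinct, with $|a|\ge|b|$. Dividing all entries by $a$ does not change the number of permanents, so it suffices to consider
\[
S=\{1,1+w\},\qquad\text{where }0<|w|\le2.
\]
Sign matrices correspond to $w=-2$. We encode a matrix by the graph formed by its entries equal to $1+w$.

\begin{definition}
For a graph $G$, let $m_i(G)$ be the number of matchings with $i$ edges, and let
\[
m(G)=\sum_{i\ge0}m_i(G)z^i\in\Z[z].
\]
For an integer $N\ge0$, let $\Lambda_N\colon\Q[z]\to\C$ be the linear map with $\Lambda_N(z^i)=w^i(N-i)!$ for $i\le N$, and $\Lambda_N(z^i)=0$ for $i>N$.
\end{definition}

Note that $\Lambda_N(z^hp)=w^h\Lambda_{N-h}(p)$ for every polynomial $p$ and $0\le h\le N$. The polynomial $m(G)$ is multiplicative over disjoint unions and is unaffected by isolated vertices. For every vertex $v$, it satisfies
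\begin{equation}\label{eq:vertex}
m(G)=m(G-v)+z\sum_{u\sim v}m(G-\{u,v\}).
\end{equation}
Its relation to permanents is the classical rook polynomial formula (see \cite{KR46}).

\begin{fact}\label{fact:rook}
Let $G$ have $n$ rows and $n$ columns. Let $A$ be the matrix with entries $1+w$ at the edges of $G$, and entries $1$ elsewhere. Then $\per(A)=\Lambda_n(m(G))$.
\end{fact}

\begin{proof}
Expand each factor $1+w$ in the definition of the permanent. The positions at which $w$ is chosen form a matching of $G$, and a matching with $i$ edges extends to $(n-i)!$ permutations.
\end{proof}

Adding isolated vertices, we see that $\Lambda_n(m(G))\in\Phi_S(n)$ whenever $G$ has at most $n$ rows and at most $n$ columns. Also, by Legendre's formula, the exponent of $2$ in $N!$ is $N$ minus the binary digit sum of $N$. This digit sum is at most $\log_2(N+1)$, so
\begin{equation}\label{eq:legendre}
2^{n-\lfloor\log_2(n+1)\rfloor}\text{ divides }2^{n-N}N!\qquad\text{for }0\le N\le n.
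\end{equation}
With Fact~\ref{fact:rook}, this proves the divisibility used in \eqref{eq:upper}.

Our main technical result says that differences of cofactors can simulate rows with large integer entries.

\begin{theorem}\label{thm:linearisation}
Let $H$ be a graph with column set $V$, and let $g,k\ge1$ be integers. There are polynomials $p_1,\dots,p_k\in\Q[z]$ and a graph $D$, with at most $64gk^2$ edges and maximum degree at most $16$, with the following property.

Let $t_1,\dots,t_k\colon V\to\Z$ be any functions whose values are less than $2^g$ in absolute value. Then $H$ can be extended to a graph $G$, by adding $2gk+4gk^2$ rows and $32gk^2-12k$ columns, such that for some distinct new columns $c_1,c_1',\dots,c_k,c_k'$ and all $i=1,\dots,k$,
\begin{equation}\label{eq:linearisation}
m(G-c_i')-m(G-c_i)=p_i+2^{6gk-g-1}z^{6gk}\,m(D)\sum_{c\in V}t_i(c)\,m(H-c).
\end{equation}
If $k=1$, then in addition:
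\begin{enumerate}
\item[(a)] $p_1=0$ and $m(D)=1$;
\item[(b)] the new columns other than $c_1,c_1'$ can be split into pairs with equal neighbourhoods;
\item[(c)] every automorphism of $H$ that preserves $t_1$ extends to an automorphism of $G$.
\end{enumerate}
\end{theorem}

It is important that $D$ and $p_1,\dots,p_k$ do not depend on $t_1,\dots,t_k$. We prove Theorem~\ref{thm:linearisation} in Sections~\ref{sec:cancellation} and~\ref{sec:proof}. We also need the following routine estimate, which is proved in Section~\ref{sec:sparse}.

\begin{proposition}\label{prop:sparse}
Let $N\ge1$, and let $F$ be a graph with $E\le2N$ edges and maximum degree at most $16$. Then, uniformly for $|w|\le2$,
\[
\Lambda_N(m(F))=N!\,\exp(wE/N)\,\bigl(1+O(1/N)\bigr).
\]
\end{proposition}

We will always take $H$ to be a path. Let $f_s$ be the polynomial $m(\cdot)$ of the path on $s$ vertices, with $f_0=1$ and $f_{-1}=0$. By \eqref{eq:vertex} we have $f_s=f_{s-1}+zf_{s-2}$ for $s\ge1$. The next identity is a standard special case of the Christoffel--Darboux identities for matching polynomials (see \cite{HL72}).

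\begin{fact}\label{fact:path}
For integers $0\le a\le b$, we have $f_af_b-f_{a-1}f_{b+1}=(-z)^af_{b-a}$.
\end{fact}

\begin{proof}
This is clear for $a=0$. For $a\ge1$, applying the recurrence to $f_a$ and $f_{b+1}$ shows that the left-hand side equals $-z(f_{a-1}f_{b-1}-f_{a-2}f_b)$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:linearisation} and Proposition~\ref{prop:sparse}]
By adjusting $C$, we may assume that $n$ is larger than any given absolute constant. Let
\[
g=\lceil\log_2n\rceil,\qquad k=\lceil n^{1/3}\rceil,\qquad L=n-40gk^2.
\]
Let $H$ be the path on $2L$ vertices, which has $L$ rows and $L$ columns. Let $D$ and $p_1,\dots,p_k$ be as in Theorem~\ref{thm:linearisation}.

\medskip\noindent\textbf{Step 1: A number system.}
For $j=1,\dots,L$, define
\[
\lambda_j=2^{6gk-g-1}\Lambda_n\bigl(z^{6gk+1}(-z)^{L-j}\,m(D)f_{2j-1}\bigr).
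\]
Let $N_j=n-(6gk+1)-(L-j)$, so that $N_j\ge32gk^2+j$ and
\[
|\lambda_j|=2^{6gk-g-1}|w|^{n-N_j}\bigl|\Lambda_{N_j}(m(D)f_{2j-1})\bigr|.
\]
Here $m(D)f_{2j-1}$ is the polynomial of the disjoint union of $D$ and a path. If $E_j$ is the number of edges of this union, then $E_j\le64gk^2+2j\le2N_j$, so Proposition~\ref{prop:sparse} applies. In particular, $\lambda_j\ne0$. Since $N_{j+1}=N_j+1$ and $E_{j+1}=E_j+2$, we have $E_{j+1}/N_{j+1}-E_j/N_j=O(1/N_j)$. Recalling that $|w|\le2$ and that $n$ is large, we obtain
\begin{equation}\label{eq:ratio}
\frac{|\lambda_{j+1}|}{|\lambda_j|}=\frac{N_j+O(1)}{|w|}\ge\frac j2+1\qquad\text{for }1\le j<L.
\end{equation}

Let $\mathcal S$ be the set of integer sequences $s=(s_1,\dots,s_L)$ with $0\le s_j\le j/2$ for all $j$, so $|\mathcal S|\ge L!/2^L$. We claim that the sums $\sum_js_j\lambda_j$, for $s\in\mathcal S$, are all different. Indeed, consider two distinct sequences, and let $J$ be the last position at which they differ. This position contributes at least $|\lambda_J|$ in absolute value to the difference of their sums. By \eqref{eq:ratio}, the earlier positions contribute at most
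\[
\sum_{j<J}\frac j2|\lambda_j|\le\sum_{j<J}\bigl(|\lambda_{j+1}|-|\lambda_j|\bigr)<|\lambda_J|.
\]

\medskip\noindent\textbf{Step 2: Encoding the digits.}
For $j=1,\dots,L$, exactly one of the vertices in positions $L-j+1$ and $L+j$ along $H$ is a column. Call it $b_j$, and note that $m(H-b_j)=f_{L-j}f_{L+j-1}$. Given $s\in\mathcal S$, let $t(b_j)=s_j-s_{j-1}$, where $s_0=0$. Then $|t(b_j)|<2^g$, and Fact~\ref{fact:path} gives
\begin{equation}\label{eq:digits}
\sum_{j=1}^Lt(b_j)\,m(H-b_j)=\sum_{j=1}^Ls_j\bigl(f_{L-j}f_{L+j-1}-f_{L-j-1}f_{L+j}\bigr)=\sum_{j=1}^Ls_j(-z)^{L-j}f_{2j-1}.
\end{equation}

Now take any $s^{(1)},\dots,s^{(k)}\in\mathcal S$, let $t_1,\dots,t_k$ be the corresponding functions, and let $G$ be the graph given by Theorem~\ref{thm:linearisation}. It has at most $n-1$ rows and at most $n$ columns. Let $G^{(0)}$ be obtained from $G$ by adding a row adjacent to $c_1,\dots,c_k$. For $i=1,\dots,k$, define $G^{(i)}$ in the same way, but with $c_i'$ in place of $c_i$. Then the numbers $y_i=\Lambda_n(m(G^{(i)}))$, for $i=0,\dots,k$, all lie in $\Phi_S(n)$. By \eqref{eq:vertex}, \eqref{eq:linearisation} and \eqref{eq:digits}, for $i\ge1$ we have
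\begin{equation}\label{eq:differences}
y_i-y_0=\Lambda_n\bigl(z\,m(G-c_i')-z\,m(G-c_i)\bigr)=\Lambda_n(zp_i)+\sum_{j=1}^Ls^{(i)}_j\lambda_j.
\end{equation}

\medskip\noindent\textbf{Step 3: Counting.}
The numbers $\Lambda_n(zp_i)$ do not depend on the chosen sequences. So, by \eqref{eq:differences} and Step~1, the tuple $(y_0,\dots,y_k)$ determines $s^{(1)},\dots,s^{(k)}$. It follows that $|\Phi_S(n)|^{k+1}\ge(L!/2^L)^k$, and therefore
\[
\log|\Phi_S(n)|\ge\log\frac{n!}{2^n}-(n-L)\log n-\frac{n\log n}{k+1}=\log\frac{n!}{2^n}-O\bigl(n^{2/3}(\log n)^2\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:progression} given Theorem~\ref{thm:linearisation} and Proposition~\ref{prop:sparse}]
Let $w=-2$, and let $n$ be large and even. This time we take
\[
g=\lceil5\log_2n\rceil,\qquad k=1,\qquad L=n-(32g-12),\qquad K=26g-12.
\]
Note that $L$ is even. Let $H$ be the path on $2L-1$ vertices whose endpoints are columns, so it has $L$ columns and $L-1$ rows.

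\medskip\noindent\textbf{Step 1: Subtracting within one matrix.}
The reflection of $H$ splits its columns into pairs $B_2,B_4,\dots,B_L$, where $B_j$ consists of the vertices in positions $L-j+1$ and $L+j-1$. For $c\in B_j$, the polynomial $m(H-c)$ equals $F_j:=f_{L-j}f_{L+j-2}$. Let $\mathcal J=\{2,4,\dots,L-2\}$. For $j\in\mathcal J$, two applications of Fact~\ref{fact:path} give
\begin{equation}\label{eq:two-steps}
F_{j+2}-F_j=z^{L-j-1}f_{2j}-z^{L-j}f_{2j-2}=z^{L-j-1}f_{2j-1}.
\end{equation}

Consider any integers $(s_j)_{j\in\mathcal J}$ with $|s_j|\le n^4$, and put $s_0=s_L=0$. Define $t_1(c)=s_{j-2}-s_j$ for $c\in B_j$. Then $|t_1(c)|<2^g$, and
\[
\sum_ct_1(c)\,m(H-c)=2\sum_{j\in\mathcal J}s_jz^{L-j-1}f_{2j-1}.
\]
Let $G$ be the graph given by Theorem~\ref{thm:linearisation}. It has exactly $n$ columns, and after adding isolated rows it has exactly $n-1$ rows. So it describes an $(n-1)\times n$ sign matrix.

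The function $t_1$ is preserved by the reflection of $H$. Hence, by (b) and (c), the columns other than $c_1,c_1'$ split into pairs $\{c,c^*\}$ with $m(G-c)=m(G-c^*)$. Add a last row with opposite signs on each of these pairs, with $+1$ in column $c_1'$, and with $-1$ in column $c_1$. When we expand the permanent along this row, the paired columns cancel. By Fact~\ref{fact:rook}, \eqref{eq:linearisation} and (a), the permanent is
\begin{equation}\label{eq:linear-family}
\Lambda_{n-1}\bigl(m(G-c_1')-m(G-c_1)\bigr)=\sum_{j\in\mathcal J}s_j\lambda_j,
\end{equation}
where now
\[
\lambda_j=2^{5g}\Lambda_{n-1}\bigl(z^{6g+L-j-1}f_{2j-1}\bigr)=2^{5g}(-2)^{n-1-K-j}\Lambda_{K+j}(f_{2j-1}).
\]

\medskip\noindent\textbf{Step 2: Size and divisibility.}
Since $K\to\infty$, Proposition~\ref{prop:sparse} shows that all the $\lambda_j$ are nonzero, and that
\begin{equation}\label{eq:ratio-upper}
\frac{|\lambda_{j+2}|}{|\lambda_j|}=(1+o(1))\frac{(K+j)^2}4\le n^2\qquad\text{whenever }j,j+2\in\mathcal J.
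\end{equation}
As $K+L-2=n-6g-2$, it also shows that $|\lambda_{L-2}|\ge(n-6g-2)!\ge n!\cdot n^{-O(\log n)}$.

Let $q=|\lambda_2|$. Since $f_3=1+2z$, we have
\[
q=2^{5g+n-3-K}(K-2)\,(K+1)!\le2^nn^{O(\log\log n)}.
\]
The polynomial $f_{2j-1}$ has degree $j-1$. So each $\lambda_j$ is an integer combination of numbers of the form $2^{5g-1}\cdot2^{n-N}N!$ with $K+1\le N\le n$. Let $\nu$ be the largest odd divisor of $(K+1)!$. By \eqref{eq:legendre}, each $\lambda_j$ is a multiple of
\[
q_0=2^{5g-1+n-\lfloor\log_2(n+1)\rfloor}\,\nu.
\]
In particular, $\rho=q/q_0$ is an integer, and each $\rho\lambda_j$ is a multiple of $q$. Moreover, $(K+1)!\le2^K\nu$ by Legendre's formula, so $\rho\le(n+1)K/4\le n^2$.

\medskip\noindent\textbf{Step 3: Choosing the digits.}
Let $v$ be any multiple of $q$ with $|v|\le|\lambda_{L-2}|$. Starting from $v$, perform successive divisions with remainder by
\[
\rho\lambda_{L-2},\ \rho\lambda_{L-4},\ \dots,\ \rho\lambda_4,\ \lambda_2,
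\]
each time rounding the quotient towards zero and passing on the remainder. Every remainder is a multiple of $q$. The last one is less than $q$ in absolute value, so it is zero. By \eqref{eq:ratio-upper}, the last quotient has absolute value at most $\rho n^2$, and the others have absolute value at most $n^2$. We have thus written $v=\sum_{j\in\mathcal J}s_j\lambda_j$ with $|s_j|\le\rho n^2\le n^4$. By \eqref{eq:linear-family}, it follows that $v\in\Phi_{\{-1,1\}}(n)$.

The final assertion of the theorem follows by counting these values of $v$ and comparing with \eqref{eq:upper}.
\end{proof}

\begin{remark}\label{rem:small}
For even $n\ge4$, take $H$ as in the above proof but with $L=n$, and do not extend it. Add a last row which is $+1$ on $B_4$, is $-1$ on $B_2$, and has opposite signs on each other pair $B_j$. By \eqref{eq:two-steps}, the resulting sign matrix has permanent $2\Lambda_{n-1}(z^{n-3}f_3)=2^{n-1}$.
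\end{remark}

\section{A cancellation identity}\label{sec:cancellation}

In this section we construct the chains described in the introduction. We first set up some algebra to record which rows are used by a matching.

\begin{definition}
For a graph $G_0$, consider the commutative algebra over $\Q[z]$ with a generator $x_r$ for each row $r$, subject to the relations $x_r^2=0$. Let $\langle\,\cdot\,\rangle_{G_0}$ be the $\Q[z]$-linear map from this algebra to $\Q[z]$ given by
\[
\Bigl\langle\,\prod_{r\in I}x_r\Bigr\rangle_{G_0}=z^{|I|}\,m(G_0-I)\qquad\text{for every set $I$ of rows}.
\]
If we add a new column $c$ to $G_0$, we call $1+\sum_{r\sim c}x_r$ its \emph{factor}.
\end{definition}

\begin{fact}\label{fact:factors}
Suppose that $G$ is obtained from $G_0$ by adding columns, and let $X$ be the product of their factors. Then $m(G)=\langle X\rangle_{G_0}$.
\end{fact}

\begin{proof}
A nonzero term in the expansion of $X$ is a way to match some of the new columns to distinct rows. If $I$ is the set of rows used, then the rest of the matching is an arbitrary matching of $G_0-I$.
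\end{proof}

\begin{definition}\label{def:link}
Let $u,u',v,v',r,r'$ be distinct rows, and let $\theta\in\{0,1/2,1\}$.
\begin{itemize}
\item A \emph{straight pair} consists of two new columns, with neighbourhoods $\{u,v\}$ and $\{u',v'\}$.
\item A \emph{crossed pair} consists of two new columns, with neighbourhoods $\{u,v'\}$ and $\{u',v\}$.
\item To \emph{attach} a pair to a row is to add that row to the neighbourhoods of both its columns.
\end{itemize}
The \emph{link} from $(u,u')$ to $(v,v')$ with \emph{label} $x_r-\theta x_{r'}$ consists of four crossed pairs and four straight pairs. All the crossed pairs are attached to $r$, and exactly $4\theta$ of the straight pairs are attached to $r'$. (When $\theta=0$, no row $r'$ is needed.)
\end{definition}

\begin{definition}\label{def:chain}
Let $G_0$ be a graph, and let $a_1,\dots,a_\ell$ be labels as in Definition~\ref{def:link}, formed from rows of $G_0$. To add a \emph{chain} with these labels to $G_0$, we add:
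\begin{itemize}
\item new rows $u_0,u_0',\dots,u_\ell,u_\ell'$;
\item for each $j=1,\dots,\ell$, a link from $(u_{j-1},u_{j-1}')$ to $(u_j,u_j')$ with label $a_j$;
\item two \emph{terminal} columns, each adjacent only to $u_\ell'$;
\item two \emph{entry} columns $c$ and $c'$, adjacent only to $u_0$ and only to $u_0'$, respectively.
\end{itemize}
\end{definition}

A chain thus has $2\ell+2$ rows and $16\ell+4$ columns. The main result of this section is that the difference between its two entry columns multiplies all the labels together.

\begin{theorem}\label{thm:chain}
Let $G$ be obtained from $G_0$ by adding a chain with labels $a_1,\dots,a_\ell$ and entry columns $c,c'$. Then
\[
m(G-c')-m(G-c)=2^{3\ell+1}z^{2\ell+2}\,\langle a_1\cdots a_\ell\rangle_{G_0}.
\]
\end{theorem}

We begin with a single link. For a pair of rows $(u,u')$, write
\[
\sigma_u=x_u+x_{u'},\qquad\delta_u=x_u-x_{u'},\qquad\pi_u=x_ux_{u'}.
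\]
Since the generators square to zero, we have
\begin{equation}\label{eq:relations}
\delta_u\sigma_u=0,\qquad\delta_u\pi_u=0,\qquad\delta_u^2=-2\pi_u,\qquad\delta_u^3=0.
\end{equation}

\begin{lemma}\label{lem:link}
Let $X$ be the product of the factors of the sixteen columns in a link from $(u,u')$ to $(v,v')$ with label $a$. Then
\[
\delta_uX=\delta_uY+8a\,\pi_u\delta_v,
\]
for some $Y$ which involves neither $x_u$ nor $x_{u'}$.
\end{lemma}

\begin{proof}
Write $a=x_r-\theta x_{r'}$, and number the pairs of the link $i=1,\dots,8$. Let $\eps_i=1$ if the $i$-th pair is crossed, and $\eps_i=-1$ if it is straight. Let $\alpha_i$ be $1+x_r$, $1+x_{r'}$ or $1$, according to whether the pair is attached to $r$, to $r'$, or to neither. The product of the two factors of the $i$-th pair is
\[
\alpha_i^2+\alpha_i(\sigma_u+\sigma_v)+\pi_u+\pi_v+\tfrac12\sigma_u\sigma_v+\tfrac12\eps_i\delta_u\delta_v.
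\]
By \eqref{eq:relations}, all terms containing $\sigma_u$ or $\pi_u$ vanish upon multiplication by $\delta_u$. So, with $\beta_i=\alpha_i^2+\alpha_i\sigma_v+\pi_v$, we have
\[
\delta_uX=\delta_u\prod_{i=1}^8\bigl(\beta_i+\tfrac12\eps_i\delta_u\delta_v\bigr)=\delta_u\prod_{i=1}^8\beta_i-\pi_u\delta_v\sum_{i=1}^8\eps_i\prod_{j\ne i}\beta_j,
\]
where we used $\delta_u^2=-2\pi_u$ and $\delta_u^3=0$. Take $Y=\prod_i\beta_i$.

In the last term we may replace each $\beta_j$ by $\alpha_j^2$, because $\delta_v\beta_j=\delta_v\alpha_j^2$. The elements $\alpha_i$ are invertible, with $(1+x_r)^{-2}=1-2x_r$. We can therefore compute
\begin{align*}
\sum_{i=1}^8\eps_i\prod_{j\ne i}\alpha_j^2
&=\Bigl(\prod_{j=1}^8\alpha_j^2\Bigr)\sum_{i=1}^8\eps_i\alpha_i^{-2}\\
&=(1+8x_r)(1+8\theta x_{r'})\bigl(4(1-2x_r)-4\theta(1-2x_{r'})-(4-4\theta)\bigr)\\
&=-8(1+8x_r)(1+8\theta x_{r'})(x_r-\theta x_{r'})\\
&=-8(x_r-\theta x_{r'}),
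\end{align*}
where in the last step the two multiples of $x_rx_{r'}$ cancel. The lemma follows.
\end{proof}

Now we apply Lemma~\ref{lem:link} repeatedly along the chain.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $G_0^+$ be obtained from $G_0$ by adding the rows of the chain as isolated vertices, and write $\langle\,\cdot\,\rangle$ for $\langle\,\cdot\,\rangle_{G_0^+}$. Abbreviate $\delta_j=\delta_{u_j}$ and $\pi_j=\pi_{u_j}$. Since $u_j$ and $u_j'$ are isolated in $G_0^+$, we have
\begin{equation}\label{eq:isolated}
\langle\delta_jZ\rangle=0\quad\text{and}\quad\langle\pi_jZ\rangle=z^2\langle Z\rangle\qquad\text{whenever $Z$ involves neither $x_{u_j}$ nor $x_{u_j'}$.}
\end{equation}

Let $X_j$ be the product of the factors in the $j$-th link. The factors of the terminal columns have product $T=(1+x_{u_\ell'})^2=1+2x_{u_\ell'}$. The entry columns $c$ and $c'$ have factors $1+x_{u_0}$ and $1+x_{u_0'}$, so Fact~\ref{fact:factors} gives
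\[
m(G-c')-m(G-c)=\langle\delta_0X_1\cdots X_\ell T\rangle.
\]

For $j=0,\dots,\ell$, let $W_j=8^ja_1\cdots a_j\,\pi_0\cdots\pi_{j-1}$, so $W_0=1$. For $j<\ell$, Lemma~\ref{lem:link} yields
\[
W_j\delta_jX_{j+1}\cdots X_\ell T=\delta_j\cdot W_jYX_{j+2}\cdots X_\ell T+W_{j+1}\delta_{j+1}X_{j+2}\cdots X_\ell T.
\]
None of $W_j,Y,X_{j+2},\dots,X_\ell,T$ involves $x_{u_j}$ or $x_{u_j'}$. So, by \eqref{eq:isolated}, the first term on the right vanishes when we apply $\langle\,\cdot\,\rangle$. By induction on $j$, we conclude that
\[
m(G-c')-m(G-c)=\langle W_\ell\delta_\ell T\rangle.
\]
Finally, $\delta_\ell T=\delta_\ell+2\pi_\ell$. Using \eqref{eq:isolated} again, we obtain
\[
\langle W_\ell\delta_\ell T\rangle=2\cdot8^\ell\,\langle a_1\cdots a_\ell\,\pi_0\cdots\pi_\ell\rangle=2^{3\ell+1}z^{2\ell+2}\,\langle a_1\cdots a_\ell\rangle_{G_0}.\qedhere
\]
\end{proof}

\section{Proof of the linearisation theorem}\label{sec:proof}

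To deduce Theorem~\ref{thm:linearisation}, we need labels whose product uses all but one of a given set of rows. The coefficient should be a signed power of two, depending on which row is left over.

\begin{lemma}\label{lem:weights}
Let $r_1,\dots,r_{2g}$ be distinct rows. Let $\theta_h=1$ for odd $h$, and $\theta_h=1/2$ for even $h$. Then
\[
\prod_{h=1}^{2g-1}\bigl(x_{r_h}-\theta_hx_{r_{h+1}}\bigr)=2^{1-g}\sum_{j=1}^{2g}\omega_j\prod_{h\ne j}x_{r_h},
\]
where $\omega_{2s}=2^{s-1}$ and $\omega_{2s-1}=-2^{s-1}$ for $s=1,\dots,g$.
\end{lemma}

\begin{proof}
Consider a nonzero term in the expansion of the product. If it takes the second summand from one factor, then it must take the second summand from the next factor too, since the generators square to zero. So there is some $j\in\{1,\dots,2g\}$ such that it takes the first summand exactly for $h<j$. This term is $\prod_{h\ne j}x_{r_h}$, with coefficient $\prod_{h=j}^{2g-1}(-\theta_h)=2^{1-g}\omega_j$.
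\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linearisation}]
Let $\omega_1,\dots,\omega_{2g}$ be as in Lemma~\ref{lem:weights}, and note that they sum to zero.

\medskip\noindent\textbf{Step 1: The construction.}
First, add to $H$ a set $R$ of $2gk$ new rows $r_{i,j}$, for $1\le i\le k$ and $1\le j\le2g$. By binary expansion, every integer of absolute value less than $2^g$ is the sum of a subset of $\omega_1,\dots,\omega_{2g}$. Fix one such subset for each of these integers, and join $r_{i,j}$ to $c\in V$ if $\omega_j$ belongs to the subset for $t_i(c)$. Thus
\begin{equation}\label{eq:binary}
\sum_{j:\ r_{i,j}\sim c}\omega_j=t_i(c)\qquad\text{for all $i$ and all $c\in V$.}
\end{equation}
These edges are the only part of the construction that depends on $t_1,\dots,t_k$.

Next, add $k$ chains, each with its own new vertices and with $\ell=2gk-1$ links. The labels of the $i$-th chain are, in some fixed order,
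\begin{itemize}
\item the $2g-1$ labels in Lemma~\ref{lem:weights}, for the rows $r_{i,1},\dots,r_{i,2g}$;
\item the label $x_r$, for each of the other $2g(k-1)$ rows $r\in R$.
\end{itemize}
Let $G$ be the resulting graph, and let $c_i,c_i'$ be the entry columns of the $i$-th chain. Each chain has $4gk$ rows and $32gk-12$ columns, so we have added the stated numbers of vertices.

The graph $G-R$ is the disjoint union of $H$ and the graphs induced by the $k$ chains. These $k$ graphs are isomorphic, since labels only affect edges incident to $R$. In each of them, the rows have degree at most $16$ and the columns have degree at most $2$. Let $D$ be the disjoint union of $k-1$ copies of this graph. Then $D$ has maximum degree at most $16$, and at most $64gk^2$ edges.

\medskip\noindent\textbf{Step 2: Computing the differences.}
Fix $i$, and let $G_i$ be obtained from $G$ by deleting the vertices of the $i$-th chain. Let $G_{i,j}$ be obtained from $G_i$ by deleting the $\ell$ rows in $R\setminus\{r_{i,j}\}$. By Theorem~\ref{thm:chain} (with $G_0=G_i$) and Lemma~\ref{lem:weights},
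\begin{equation}\label{eq:one-row-left}
m(G-c_i')-m(G-c_i)=2^{3\ell+2-g}z^{3\ell+2}\sum_{j=1}^{2g}\omega_j\,m(G_{i,j}).
\end{equation}
The graph $G_{i,j}-r_{i,j}=G_i-R$ is the disjoint union of $H$ and a copy $D_i$ of $D$. Applying \eqref{eq:vertex} at the row $r_{i,j}$ gives
\[
m(G_{i,j})=m(H)m(D)+z\,m(D)\sum_{\substack{c\in V\\c\sim r_{i,j}}}m(H-c)+z\,m(H)\sum_{\substack{c\in D_i\\c\sim r_{i,j}}}m(D_i-c).
\]
We substitute this into \eqref{eq:one-row-left} and consider the three terms in turn. The first contributes nothing, since $\sum_j\omega_j=0$. By \eqref{eq:binary}, the second contributes
\[
2^{3\ell+2-g}z^{3\ell+3}\,m(D)\sum_{c\in V}t_i(c)\,m(H-c).
\]
The contribution of the third does not depend on $t_1,\dots,t_k$, and we call it $p_i$. Since $3\ell+3=6gk$, this proves \eqref{eq:linearisation}.

\medskip\noindent\textbf{Step 3: The case $k=1$.}
In this case $D$ has no vertices, which gives (a). Within any link, each neighbourhood occurs an even number of times, because $4\theta\in\{0,2,4\}$. The two terminal columns also have the same neighbourhood, so (b) holds. Finally, the only edges between $H$ and the new vertices join $V$ to $R$, and the neighbours in $R$ of a column $c\in V$ are determined by $t_1(c)$. So an automorphism of $H$ that preserves $t_1$ extends to $G$ by fixing all new vertices. This proves (c).
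\end{proof}

\section{Proof of the estimate for sparse graphs}\label{sec:sparse}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Write $(N)_i=N(N-1)\cdots(N-i+1)$. Let $\gamma_i=m_i(F)/(N)_i$ for $i\le N$, and let $\gamma_i=0$ for $i>N$. Then $\Lambda_N(m(F))=N!\sum_i\gamma_iw^i$. We claim that
\begin{equation}\label{eq:termwise}
\Bigl|\gamma_i-\frac{(E/N)^i}{i!}\Bigr|\le\frac{9i^26^i}{i!\,N}\qquad\text{for all }i\ge0.
\end{equation}
This is immediate for $i=0$, and also for $i>N$ since $E/N\le2$. So suppose that $1\le i\le N$.

Each edge of $F$ meets at most $31$ edges, including itself. Counting the sequences of $i$ edges in which some two terms meet, we get
\[
0\le E^i-i!\,m_i(F)\le31\binom i2(2N)^{i-1}\le\frac{8i^2(2N)^i}N.
\]
We also have $(N)_i\ge(N!)^{i/N}\ge(N/3)^i$ and $0\le1-(N)_i/N^i\le i^2/N$. So the left-hand side of \eqref{eq:termwise} is at most
\[
\frac{E^i-i!\,m_i(F)}{i!\,(N)_i}+\frac{E^i}{i!\,(N)_i}\Bigl(1-\frac{(N)_i}{N^i}\Bigr)\le\frac{8i^26^i}{i!\,N}+\frac{i^26^i}{i!\,N},
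\]
as claimed.

Multiplying \eqref{eq:termwise} by $|w|^i\le2^i$ and summing over $i$ gives $\sum_i\gamma_iw^i=\exp(wE/N)+O(1/N)$. Since $|\exp(wE/N)|\ge e^{-4}$, the proposition follows.
\end{proof}

\end{document}
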